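\documentclass{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
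\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Anticanonical modules and the least degree of an invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that a finite subgroup of $\GL_n(\CC)$ has a nonconstant semiinvariant of degree at most $4n^2$.
We prove the same bound for every reductive subgroup that has a nonconstant semiinvariant at all.
If a connected semisimple group has a nonconstant invariant, then it has one of degree less than $2n^2$, although generators of the invariant ring admit no polynomial bound.

The semiinvariants come from symbolic powers of the anticanonical module.
For every reductive group and every prime $p>2n+1$, we show that the invariant ring has a log canonical $(p-1)$-complement; in particular, the $(p-1)$-st symbolic power of its canonical module is a graded ideal.
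This bounds the $b$-invariant, and the same method shows that it is nonpositive for groups of odd order and for quivers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a reductive subgroup of $\GL_n(\CC)$, not necessarily connected, acting on the polynomial ring $S\coloneqq\CC[x_1,\dots,x_n]$.
A \emph{semiinvariant} is a nonzero polynomial that spans a $G$-stable line.
How large can the least degree of a nonconstant semiinvariant be?
For finite groups, Thompson \cite{Thompson} gave the bound $4n^2$, and Tiep \cite{Tiep} obtained a bound linear in $n$ using the classification of finite simple groups.

For a connected semisimple group the semiinvariants are the invariants.
Their least degree has been studied for particular spaces of forms and tensors \cite{BI, AY}.
In general, it is at most the bounds of Popov \cite{Popov} and Derksen \cite{Derksen} for generators of $S^G$, which grow at least exponentially with $\dim G$.
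Bounding generators cannot give a polynomial estimate: Derksen and Makam \cite{DM:lower} showed that quadruples of cubic forms in $3m$ variables require a generator of degree at least $\frac23(4^m-1)$.
We prove that Thompson's bound $4n^2$ nonetheless holds for all reductive groups, and that it improves to $2n^2$ for connected ones, Theorem~\ref{theorem:degree}.
We are not aware of an earlier bound for semisimple groups that is polynomial in $n$.

The proof grew out of a question on graded rings.
For a normal $\NN$-graded ring $R$ with graded canonical module $\omega_R$, the \emph{$a$-invariant} \cite{GW} and the \emph{$b$-invariant} \cite{OWY} are
\[
a(R)\coloneqq-\min\{i \mid [\omega_R]_i\neq0\},
\qquad
b(R)\coloneqq\min\{i \mid [\Hom_R(\omega_R,R)]_i\neq0\}.
\]
Maithani, Singh, and Watanabe \cite{MSW} showed that $\omega_{S^G}$ is isomorphic to a graded ideal, so that $b(S^G)\le0$, when $G$ is a finite abelian group; the same holds for tori.
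They also found finite groups for which $b(S^G)$ is positive.
We show that the first assertion survives for every reductive group once $\omega_{S^G}$ is replaced by a symbolic power $\omega_{S^G}^{(N)}$ with $N\le4n$, Theorem~\ref{theorem:complement}.
Moreover, the embedding may be chosen to define a log canonical pair.
In comparison, for Fano varieties of a given dimension the least $N$ for which $-NK$ has a section is bounded \cite{Birkar}, but any such bound is at least doubly exponential in the dimension \cite{ETW}.

Thompson's method is reduction modulo a prime $p$.
If $G$ is finite of order prime to $p$, then the socle of the polynomial ring modulo $(x_1^p,\dots,x_n^p)$ lifts, by complete reducibility, to a semiinvariant of degree $n(p-1)$.
This fails for semisimple groups: $\SL_n$ fixes that socle, yet has no nonconstant invariants.
We apply Frobenius instead to the socle of the top local cohomology module of an invariant ring.
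The input is Hashimoto's theorem \cite{Hashimoto} on the $F$-regularity of invariant rings, which is available as soon as $p>n$.
That a Frobenius splitting is a section of $\omega^{1-p}$ goes back to Mehta and Ramanathan \cite{MR}; Schwede and Smith \cite{SS} used this to construct log canonical pairs in positive characteristic.

Section~\ref{section:admissible} identifies the primes at which the argument can be run.
The degree bound is proved in Section~\ref{section:degree}.
Section~\ref{section:complements} treats the canonical module of $S^G$; there, the prime $2$ yields new families with nonpositive $b$-invariant.

\section{Generalities}

\subsection*{Complements}

Let $R$ be a normal $\NN$-graded domain of dimension $d$, finitely generated over $[R]_0=\CC$, and set $K\coloneqq\Frac R$.
An \emph{$N$-form} of $K$ is a nonzero element of $(\bigwedge^d\Omega_{K/\CC})^{\otimes N}$.
We view $\omega_R^{(N)}$ as the module of $N$-forms regular on the smooth locus of $\Spec R$, graded by the action of $\CC^\times$.

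A \emph{divisorial valuation} of $K$ is one of the form $v=c\ord_E$, where $c$ is a positive rational number and $E$ is a prime divisor on a normal variety with function field $K$.
For an $N$-form $\eta$, set
\[
\ell(v,\eta)\ \coloneqq\ c\,\Big(1+\frac{\ord_E\eta}{N}\Big).
\]
We call $\eta$ an \emph{$N$-complement} of $R$ if it is homogeneous of degree zero, and
\begin{enumerate}[\quad\rm(C1)]
\item $\ell(\ord_\frakp,\eta)\le1$ for each height one prime $\frakp$ of $R$;
\item $\ell(v,\eta)\ge0$ for each divisorial valuation $v$ that is nonnegative on $R$.
\end{enumerate}
These say that $\Delta\coloneqq-\divv(\eta)/N$ is effective and that $(\Spec R,\Delta)$ is log canonical.

\begin{lemma}
\label{lemma:ideal}
If $R$ has an $N$-complement, then $\omega_R^{(N)}$ is isomorphic to a graded ideal of $R$ by a degree-preserving map, and $b(R)\le-(N-1)\,a(R)$.
\end{lemma}

\begin{proof}
By (C1), division by the complement $\eta$ maps $\omega_R^{(N)}$ into $R$.
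If $w\in\omega_R$ is nonzero of degree $-a(R)$, then $u\mapsto uw^{N-1}/\eta$ is a nonzero map $\omega_R\to R$ of degree $-(N-1)\,a(R)$.
\end{proof}

Condition (C2) will come from the following case of a theorem of Sato and Takagi, \cite[Theorem~A(2) and \S3]{ST}.
Throughout, $\calO\subseteq\CC$ denotes the localization of the ring of integers of a number field at a prime over $p$.
Its residue field is $\kappa$, and $k$ is an algebraic closure of $\kappa$.
Subscripts indicate base change, and $F$ is the Frobenius map.

\begin{theorem}[Sato-Takagi]
\label{theorem:ST}
Let $A_\calO$ be a flat, finitely generated $\NN$-graded algebra over $[A_\calO]_0=\calO$, such that $A_\kappa$ and $A_\CC$ are normal Gorenstein domains.
Let $\sigma\in A_\calO$ be homogeneous, with image $s\in A_\kappa$.
Suppose that the $A_\kappa$-linear map $A_\kappa\to F_*A_\kappa$ with $1\mapsto s$ splits at the homogeneous maximal ideal.
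Then the pair $\big(\Spec A_\CC,\ \divv(\sigma)/(p-1)\big)$ is log canonical. \qed
\end{theorem}

The cited result gives this at the vertex, which suffices since $\sigma$ is homogeneous.

\subsection*{Good filtrations}

Let $H_k$ be a connected reductive group over $k$.
A \emph{good filtration} of an $H_k$-module is one whose factors are dual Weyl modules.
The modules with a good filtration are closed under direct summands, cokernels of injective maps, and tensor products \cite{Mathieu}.
If such a module $M$ is finite-dimensional, then $\dim M^{H_k}$ is the coefficient of the trivial character when the character of $M$ is expanded in Weyl characters.
For these facts, see \cite[II.4]{Jantzen:book}.

\begin{theorem}[Hashimoto \cite{Hashimoto}]
\label{theorem:hashimoto}
Let $W$ be a finite-dimensional $H_k$-module.
If $\Sym W$ has a good filtration, then $(\Sym W)^{H_k}$ is strongly $F$-regular. \qed
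\end{theorem}

The next lemma is known; compare \cite[\S4]{AJ} and \cite{DM:Weyl}.

\begin{lemma}
\label{lemma:good}
If $W$ is a direct sum of Weyl modules and $\dim W<p$, then $\Sym W$ has a good filtration.
\end{lemma}

\begin{proof}
Every $H_k$-module of dimension at most $p$ is semisimple \cite{Jantzen:low}.
The Weyl modules in question are thus simple, so they are dual Weyl modules as well.
For $i\le\dim W$, the module $\bigwedge^iW$ is a summand of $W^{\otimes i}$, and hence has a good filtration.
The Koszul complex resolves $\Sym^mW$ by the modules $\bigwedge^iW\otimes\Sym^{m-i}W$ with $i\ge1$, and induction on $m$ completes the proof.
\end{proof}

\subsection*{Invariants of semisimple groups}

The inequalities below are due to Kempf \cite{Kempf} and Knop \cite{Knop}; we include the short proof.

\begin{lemma}
\label{lemma:semisimple}
Let $H\subseteq\GL_n(\CC)$ be connected and semisimple.
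Then $S^H$ is a Gorenstein UFD, and $\dim S^H\le-a(S^H)\le n$.
\end{lemma}

\begin{proof}
As $H$ is connected and has no nontrivial characters, each component of an $H$-stable divisor on $\Spec S$ is defined by an invariant.
Hence $S^H$ is a UFD with fraction field $(\Frac S)^H$.
It is Cohen-Macaulay \cite{HR}, and therefore Gorenstein.

Set $d\coloneqq\dim S^H$, and pull back a homogeneous generator of $\omega_{S^H}$ to a rational $d$-form $\Omega$ on $\Spec S$.
This form is invariant, so a prime divisor along which it has a zero or a pole is defined by some $f\in S^H$.
But $f$ is a uniformizer of both $(S^H)_{(f)}$ and $S_{(f)}$, so the quotient map is smooth at the generic point of that divisor.
Thus $\Omega$ has neither zeros nor poles in codimension one.
In particular it is regular, and $\deg\Omega\ge d$.

General orbits have dimension $n-d$.
Contracting $dx_1\wedge\dots\wedge dx_n$ with $n-d$ general vector fields from the Lie algebra of $H$ therefore gives a nonzero regular form $h\Omega$ of degree $n$, where $h\in\Frac S$.
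The function $h$ has no poles, so $\deg\Omega\le n$.
\end{proof}

\section{Admissible primes}
\label{section:admissible}

For the rest of the paper, $G$ is a reductive subgroup of $\GL(V)$, where $V\coloneqq\CC^n$, and $W\coloneqq[S]_1$ is the dual of $V$.
The identity component of $G$ is $G^0=HZ$, where $H$ is its derived group and $Z$ its connected center.
Let $H_\calO$ be the Chevalley group scheme of the simply connected cover of $H$.

We say that a prime $p$ is \emph{admissible} for $G$ if there exist
\begin{enumerate}[\quad\rm({A}1)]
\item a torus $T\subseteq\GL(V)$ that contains the scalars and centralizes $H$, and a finite group $\Phi\subseteq\GL(V)$ of order prime to $p$ that normalizes $H$ and $T$, with $GT=HT\Phi$;
\item a ring $\calO$ as above, and an $\calO$-form $W_\calO$ of $W$ that is stable under $H_\calO$ and $\Phi$ and is the sum of its $T$-weight spaces, such that $\Sym W_k$ has a good filtration as an $H_k$-module.
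\end{enumerate}
In this situation $HT$ is the identity component of $GT$, and $Z\subseteq T$.

\begin{theorem}
\label{theorem:admissible}
A prime $p$ is admissible for $G$ in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $p>2n+1$;
\item $G$ is connected and $p>n$;
\item $G$ has an abelian normal subgroup of finite index prime to $p$.
\end{enumerate}
\end{theorem}

We use a standard fact twice in the proof.

\begin{lemma}
\label{lemma:finite}
Let $P$ be a complex algebraic group whose identity component $T$ is a torus, and set $m\coloneqq|P/T|$.
Then $P=T\Phi$ for a finite subgroup $\Phi$ whose order divides a power of $m$.
\end{lemma}

\begin{proof}
The class of the extension in $H^2(P/T,\,T)$ is killed by $m$.
As $T$ is divisible, this class comes from $H^2(P/T,\,T[m])$, where $T[m]$ is the $m$-torsion subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:admissible}]
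We first find a closed diagonalizable normal subgroup $D$ of $G$ that centralizes $H$, such that $HD$ has finite index prime to $p$.
In case (2), take $D\coloneqq Z$.
In case (3), the group $G^0$ is a torus, and we take the closure of the given subgroup.

In case (1), let $C$ be the centralizer of $H$ in $G$.
Then $G/HC$ acts faithfully on the Dynkin diagram of $H$, which has fewer than $n$ nodes, so its order is prime to $p$.
The identity component of $C$ is $Z$, and Lemma~\ref{lemma:finite} gives $C=ZC_0$ with $C_0$ finite.
By a theorem of Feit and Thompson \cite{FT}, a finite subgroup of $\GL_n(\CC)$ has an abelian normal Sylow $p$-subgroup whenever $p>2n+1$.
The Sylow $p$-subgroups of the finite groups $Z[p^j]\,C_0$, for $j\ge0$, thus form an ascending chain of abelian groups; let $D$ be the closure of their union.
It is diagonalizable, contains $Z$, and is normal in $C$ of index prime to $p$.
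Hence $D$ is the closure of the set of all elements of $p$-power order in $C$, and so is normal in $G$.

Let $T$ be the torus of automorphisms of $V$ that act by a scalar on each $HD$-isotypic component.
It centralizes $H$, is normalized by $G$, and contains $D$, the scalars, and the center of $H$.
The group $GT/HT$ is a quotient of $G/HD$, so has order prime to $p$.

Fix a pinning of $H$, consisting of a Borel subgroup with unipotent radical $U$, a maximal torus $T_H$ in it, and simple root vectors $e_\alpha$.
Let $P$ be its stabilizer in $GT$.
Since $H$ acts transitively on pinnings with stabilizer its center, one has $GT=HP$ and $P\cap HT=T$.
Lemma~\ref{lemma:finite} provides $\Phi\subseteq P$ satisfying (A1).

For (A2), take $\calO$ to contain the $|\Phi|$-th roots of unity.
The group $\Phi$ permutes the $T_HT$-weight spaces of $W^U$.
From each orbit choose one weight space, and in it an $\calO$-form preserved by its stabilizer in $\Phi$.
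The sum of the $\Phi$-translates of these is a $\Phi$-stable $\calO$-form of $W^U$, with a basis of weight vectors $w_1,\dots,w_r$.
Set
\[
W_\calO\ \coloneqq\ \mathcal{U}_\calO w_1\oplus\dots\oplus\mathcal{U}_\calO w_r,
\]
where $\mathcal{U}_\calO$ is the Kostant form of the enveloping algebra determined by the pinning.
Each summand is a Weyl module over $\calO$, and lies in a single $T$-weight space.
As $\Phi$ preserves the pinning, it preserves $\mathcal{U}_\calO$, and hence $W_\calO$.
Finally, $\Sym W_k$ has a good filtration: by Lemma~\ref{lemma:good} in cases (1) and (2), and since $H$ is trivial in case (3).
\end{proof}

For many classical actions there is no restriction on the prime:

\begin{proposition}
\label{proposition:classical}
Suppose that $G$ is connected, that $H$ is the image of $\prod_i\SL(V_i)$, and that $V$ is a direct sum of modules of the types
\[
\CC,\quad V_i,\quad V_i\otimes V_j,\quad V_i\otimes V_j^*,\quad \Sym^2V_i,\quad {\textstyle\bigwedge^2}V_i,
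\]
and their duals, where $i=j$ is allowed.
If $Z$ acts by scalars on each summand, then every prime is admissible for $G$.
\end{proposition}

\begin{proof}
Let $T$ scale the summands, let $\Phi$ be trivial, and let $W_\calO$ be spanned by the entries of the corresponding generic, generic symmetric, and generic alternating matrices.
Then $\Sym W_k$ is a tensor product of algebras $\Sym(E\otimes E')$, $\Sym(\Sym^2E)$, and $\Sym(\bigwedge^2E)$, where $E$ and $E'$ are trivial modules, standard modules, or duals of these.
The first is filtered by tensor products of Schur modules of $E$ and $E'$ \cite{ABW}, and the other two by Schur modules of $E$ \cite{Boffi}.
So each has a good filtration, and hence so does their tensor product.
\end{proof}

\section{Semiinvariants of small degree}
\label{section:degree}

The main construction is the following.

\begin{proposition}
\label{proposition:main}
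Let $p$ be admissible for $G$, and let $Z_0$ be a subtorus of $Z$ that is normal in $G$.
If $A\coloneqq S^{HZ_0}$ is Gorenstein, then $A$ has a $G$-invariant $(p-1)$-complement.
\end{proposition}

\begin{proof}
We may assume that $d\coloneqq\dim A$ is positive.
Fix data as in (A1) and (A2).
The ring $A$ is stable under $G$ and $T$, and hence under $\Phi$.
Since $T$ contains the scalars, the grading by $T$-weights refines the grading by degree.

We begin by reducing $A$ modulo $p$.
Set $S_\calO\coloneqq\Sym W_\calO$.
Invariants commute with flat base change, so the $H_\calO$-invariants of $S_\calO$ are an $\calO$-form of $S^H$.
They form a saturated submodule of $S_\calO$, so the natural map
\[
(S_\calO)^{H_\calO}\otimes_\calO k\ \longrightarrow\ (S_k)^{H_k}
\]
is injective.
The module $[S_k]_m$ has a good filtration and the same character as $[S]_m$, so the two have equally many independent invariants.
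The displayed map is therefore an isomorphism, and it respects $T$-weights.
Retaining the weights that are trivial on $Z_0$ gives a $\Phi$-stable $\calO$-form $A_\calO$ of $A$ such that $A_k$ is a direct summand of $(S_k)^{H_k}$.

By Theorem~\ref{theorem:hashimoto}, the ring $A_k$ is strongly $F$-regular; in particular, it is an $F$-pure Cohen-Macaulay normal domain.
It has the same Hilbert series as the Gorenstein ring $A$.
A graded Cohen-Macaulay domain is Gorenstein precisely when its Hilbert series is symmetric \cite[Theorem~4.4]{Stanley}, so $A_k$ is Gorenstein.
It follows that $A_\kappa$ is an $F$-pure Gorenstein normal domain, and, by Nakayama's lemma in each degree, that $A_\calO$ is finitely generated.

Next, we compare canonical modules.
Let $E$ be the sum of finitely many components of $A_\calO$ of positive degree that generate it, and set $P\coloneqq\Sym E$ and $c\coloneqq\rank E-d$.
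As $A_\calO$ is flat with Cohen-Macaulay fibers, the module
\[
\Ext^c_P(A_\calO,\ P\otimes\det E)
\]
is $\calO$-flat and commutes with base change.
It specializes to $\omega_A$ and to $\omega_{A_\kappa}$, compatibly with $T$-weights and with the action of $\Phi$.
It is thus free of rank one over $A_\calO$, and its component of least degree is spanned by a generator $\Omega$.
Let $\delta$ be the $T$-weight of $\Omega$, and $\chi\colon\Phi\to\calO^\times$ the character by which $\Phi$ acts on it.

Let $\frakm$ be the homogeneous maximal ideal of $A_\kappa$.
The module $H^d_\frakm(A_\kappa)$ is the graded dual of $\omega_{A_\kappa}$, so its socle is spanned by an element $\zeta$ of weight $-\delta$ and character $\chi^{-1}$.
By $F$-purity, $F(\zeta)$ is nonzero; it has weight $-p\delta$ and character $\chi^{-p}$.
Every nonzero submodule of $H^d_\frakm(A_\kappa)$ contains $\zeta$, so there exists $s\in A_\kappa$ with
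\begin{equation}
\label{equation:socle}
s\,F(\zeta)\ =\ \zeta.
\end{equation}
This equation persists when $s$ is replaced by its component of weight $(p-1)\delta$, and then by its image under the idempotent
\[
\frac1{|\Phi|}\sum_{g\in\Phi}\chi(g)^{1-p}\,g.
\]
The idempotent has coefficients in $\calO$.
Hence $s$ lifts to an element $\sigma\in A_\calO$ of weight $(p-1)\delta$ and character $\chi^{p-1}$, and $\sigma\neq0$ by \eqref{equation:socle}.
Set
\[
\eta\ \coloneqq\ \Omega^{p-1}/\sigma.
\]
This $(p-1)$-form of $\Frac A$ is fixed by $H$, $T$, and $\Phi$, so it is $G$-invariant of degree zero.
It satisfies (C1) since $\sigma\in A$.

For (C2), note that the kernel of $u\mapsto sF(u)$ is a submodule of $H^d_\frakm(A_\kappa)$ not containing $\zeta$, and hence is zero.
This map is obtained by tensoring
\[
A_\kappa\longrightarrow F_*A_\kappa,\qquad 1\longmapsto s,
\]
with $H^d_\frakm(A_\kappa)$, which is the injective hull of the residue field.
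The displayed map therefore splits at $\frakm$, and Theorem~\ref{theorem:ST} applies.
\end{proof}

\begin{theorem}
\label{theorem:degree}
Let $G$ be a reductive subgroup of $\GL_n(\CC)$ that has a nonconstant semiinvariant, and set $q\coloneqq-a(S^H)$.
Then $1\le q\le n$, and $G$ has a homogeneous semiinvariant of degree $(p-1)q$ for each admissible prime $p$.
Consequently:
\begin{enumerate}[\quad\rm(1)]
\item $G$ has a nonconstant semiinvariant of degree at most $4n^2$.
\item If $G$ is connected, it has one of degree less than $2n^2$.
\item If $G$ is connected and semisimple, it has a nonconstant invariant of degree less than $2n^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A semiinvariant is fixed by $H$, so $\dim S^H\ge1$.
By Lemma~\ref{lemma:semisimple}, the ring $S^H$ is Gorenstein and $1\le q\le n$.
Proposition~\ref{proposition:main}, with $Z_0$ trivial, gives a $G$-invariant $(p-1)$-complement $\eta$ of $S^H$.
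A homogeneous generator $\Omega$ of $\omega_{S^H}$ has degree $q$ and spans a $G$-stable line.
Thus $\Omega^{p-1}/\eta$ is a semiinvariant of degree $(p-1)q$.

By Bertrand's postulate there is a prime with $2n+1<p\le4n+1$, and one with $n<p\le2n$.
The remaining assertions follow from Theorem~\ref{theorem:admissible}.
\end{proof}

The proof uses only condition (C1), so the degree bounds do not rely on Theorem~\ref{theorem:ST}.

\begin{example}
\label{example:tensors}
Let $\SL_{n_1}\times\SL_{n_2}\times\SL_{n_3}$ act on $\CC^{n_1}\otimes\CC^{n_2}\otimes\CC^{n_3}$, so that $n=n_1n_2n_3$.
An invariant has degree $m$ divisible by each $n_i$, and for such $m$ the number of independent invariants is the Kronecker coefficient of the three rectangular partitions of $m$ with $n_1$, $n_2$, and $n_3$ rows.
By Theorem~\ref{theorem:degree}, if this coefficient is nonzero for some $m>0$, then it is nonzero for some $m$ with $0<m<2n^2$.

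Suppose the $n_i$ are pairwise coprime and $n>n_1^2+n_2^2+n_3^2-3$.
Then there is no dense orbit, so nonconstant invariants exist, and each has degree at least $n$.
Hence no bound smaller than $n$ can hold in Theorem~\ref{theorem:degree}\,(3).
We do not know whether a linear bound holds for all semisimple groups.
\end{example}

\begin{example}
In (1) and (2), semiinvariants cannot be replaced by invariants: the torus of diagonal matrices that fix $x_1x_2^2x_3^4\cdots x_n^{2^{n-1}}$ has no nonconstant invariant of degree less than $2^n-1$.
\end{example}

\section{Canonical modules of invariant rings}
\label{section:complements}

The ring $S^G$ is usually not Gorenstein, so Proposition~\ref{proposition:main} does not apply to it directly.
We descend a complement from a suitable Gorenstein overring.

\begin{theorem}
\label{theorem:complement}
Let $G$ be a reductive subgroup of $\GL_n(\CC)$, and let $p$ be admissible for $G$; for example, any prime $p>2n+1$.
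Then $S^G$ has a $(p-1)$-complement.
In particular, $\omega_{S^G}^{(p-1)}$ is isomorphic to a graded ideal of $S^G$, and
\[
b(S^G)\ \le\ -(p-2)\,a(S^G).
\]
Thus $S^G$ always has an $N$-complement with $N\le4n$, and with $N<2n$ if $G$ is connected.
\end{theorem}

\begin{lemma}
\label{lemma:descent}
Let $A$ be a $G$-stable, finitely generated, normal graded subring of $S^H$.
Suppose that the $Z$-weights of $A$ form a group $M$, and that $A$ has a $G$-invariant $N$-complement $\eta$.
If $N$ is even, or if $G$ acts on $M$ with determinant one, then $A^G$ has an $N$-complement.
\end{lemma}

\begin{proof}
Set $B\coloneqq A^Z$ and $K\coloneqq\Frac B$.
Choose nonzero homogeneous weight vectors $t_1,\dots,t_r\in A$ whose weights form a basis of $M$.
A ratio of two elements of weight $m$ lies in $K$, as one sees on multiplying both by an element of weight $-m$.
Hence $\Frac A$ is the purely transcendental extension $K(t_1,\dots,t_r)$, and each weight vector has the form $ft^m$ with $f\in K$.
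Since $\eta$ is fixed by $Z$, we may write
\[
\eta\ =\ \eta_0\cdot\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Big)^{N}
\]
for an $N$-form $\eta_0$ of $K$ of degree zero.
An element $g\in G$ sends each $t_i$ to a monomial in $t_1,\dots,t_r$ times an element of $K$.
Modulo differentials from $K$, it thus multiplies the wedge product by the determinant of $g$ on $M$, which is $\pm1$.
By hypothesis, $\eta_0$ is $G$-invariant.

Given a divisorial valuation $v_0$ of $K$ and $u\in\Hom(M,\QQ)$, define
\begin{equation}
\label{equation:gauss}
v\Big(\sum f_mt^m\Big)\ \coloneqq\ \min_m\big(v_0(f_m)+u(m)\big).
\end{equation}
Then $v$ is divisorial and
\begin{equation}
\label{equation:discrepancy}
\ell(v,\eta)\ =\ \ell(v_0,\eta_0).
\end{equation}
Indeed, let $y$ be a uniformizer for $v_0$.
Then $\eta_0$ is $y^e$ times the $N$-th power of a form with a simple pole, up to a unit.
A unimodular monomial change of $y,t_1,\dots,t_r$ turns $v$ into a multiple of the order of vanishing of a coordinate, and changes the wedge product of their logarithmic differentials only by a sign.
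So both sides of \eqref{equation:discrepancy} equal $e\,v_0(y)/N$.

We check (C1) for $\eta_0$.
Let $\frakp$ be a height one prime of $B$, with uniformizer $y$.
Since $B$ is a direct summand of $A$, the element $y$ is not a unit in $A\otimes_BB_\frakp$.
A minimal prime over it gives a height one prime $\frakq$ of $A$ lying over $\frakp$, and $\frakq$ is $Z$-stable as $Z$ is connected.
Hence $\ord_\frakq$ has the form \eqref{equation:gauss}, with $v_0=c\ord_\frakp$ for an integer $c\ge1$.
It follows that
\[
\ell(\ord_\frakp,\eta_0)\ =\ \ell(\ord_\frakq,\eta)/c\ \le\ 1.
\]

For (C2), let $v_0$ be nonnegative on $B$, and let $f_it^{m_i}$ be finitely many weight vectors that generate $A$.
If $\sum c_im_i=0$ with $c_i\in\NN$, then $\prod f_i^{c_i}$ belongs to $B$, so $\sum c_iv_0(f_i)\ge0$.
By Farkas' lemma, there exists $u\in\Hom(M,\QQ)$ with $v_0(f_i)+u(m_i)\ge0$ for each $i$.
The valuation \eqref{equation:gauss} is then nonnegative on $A$, and \eqref{equation:discrepancy} gives $\ell(v_0,\eta_0)\ge0$.
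Thus $\eta_0$ is an $N$-complement of $B$.

Lastly, $G$ acts on $B$ through a finite group, so $\eta_0$ is the pullback of an $N$-form $\eta_1$ of $\Frac A^G$ of degree zero.
The ramification formula shows that $\ell(v,\eta_0)=\ell(v_1,\eta_1)$, where $v_1$ is the restriction of $v$.
Each height one prime of $A^G$ lies under one of $B$, which gives (C1) for $\eta_1$ as above.
Each extension of a valuation that is nonnegative on $A^G$ is nonnegative on $B$, which gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:complement}]
Let $\mathcal{C}$ be the rational cone spanned by the $Z$-weights of $S^H$, and set $L\coloneqq\mathcal{C}\cap(-\mathcal{C})$.
Let $Z_0$ be the subtorus of $Z$ whose annihilator is the set of characters in $L$.
It is normal in $G$, and $A\coloneqq S^{HZ_0}$ is the sum of the weight spaces of $S^H$ with weights in $L$.

If a nonzero element of $A$ factors in $S^H$, then the factors are weight vectors for $Z_0$, and their weights add up to zero.
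Since $\mathcal{C}/L$ contains no line, the factors belong to $A$.
As $S^H$ is a UFD, so is $A$.
Being Cohen-Macaulay \cite{HR}, the ring $A$ is Gorenstein, and Proposition~\ref{proposition:main} provides a $G$-invariant $(p-1)$-complement.

If $m$ is a weight of $A$, then so is $-jm$ for some $j\ge1$, and hence so is $-m=(j-1)m-jm$.
The weights of $A$ thus form a group $M$.
If $p$ is odd, then $p-1$ is even.
If $p=2$, then $G$ acts on $M$ through a quotient of $GT/HT$, which has odd order, and so with determinant one.
In either case Lemma~\ref{lemma:descent} applies, and $A^G=S^G$.
The remaining assertions follow from Lemma~\ref{lemma:ideal}, Theorem~\ref{theorem:admissible}, and Bertrand's postulate.
\end{proof}

The $a$-invariant cannot be dropped from the bound: by \cite[Example~2.13]{MSW}, there are finite subgroups of $\GL_2(\CC)$ for which $b(S^G)=-a(S^G)$ is arbitrarily large.

Taking $p=2$ in Theorem~\ref{theorem:admissible}\,(3) and in Proposition~\ref{proposition:classical}, we obtain:

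\begin{corollary}
\label{corollary:two}
Suppose that $G$ has an abelian normal subgroup of finite odd index, or that the action is as in Proposition~\ref{proposition:classical}.
Then $S^G$ has a $1$-complement.
In particular, $\omega_{S^G}$ is isomorphic to a graded ideal, and $b(S^G)\le0$. \qed
\end{corollary}

\begin{remark}
In characteristic zero, the first case extends \cite[Theorem~2.9]{MSW}; for finite groups of odd order, the anticanonical section is the semiinvariant of degree $n$ given by Thompson's argument.
The second case includes the representation space of any quiver with dimension vector $\alpha$, under any connected group between $\SL(\alpha)$ and $\GL(\alpha)$.
It also includes the generic determinantal rings, whose $b$-invariant is computed in \cite[Theorem~4.1]{MSW}.
\end{remark}

Connectedness alone does not force the $b$-invariant to be nonpositive:

\begin{example}
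Let $Q$ be the ring of $\SL_2$-invariants of binary quintics.
It has generators of degrees $4$, $8$, $12$, $18$, with one relation of degree $36$, so $\omega_Q\cong Q(-6)$.
Let $S$ be the polynomial ring in the six coefficients and a further indeterminate $t$.
Let $G\coloneqq\SL_2\times\CC^\times$, where $\SL_2$ fixes $t$, and $\CC^\times$ acts with weight $1$ on the coefficients and weight $-10$ on $t$.
Then
\[
S^G\ =\ \bigoplus_{j\ge0}\,[Q]_{10j}\,t^j,
\]
with the $j$-th summand in degree $11j$.
Up to rescaling the grading, this is the ring of invariants of the fifth roots of unity acting on $Q$.
That action is free away from the vertex, so
\[
[\omega_{S^G}^{-1}]_{11j}\ \cong\ [Q]_{10j+6}.
\]
Since $[Q]_6=0$ and $[Q]_{16}\neq0$, we have $b(S^G)=11$.
\end{example}

The index in Theorem~\ref{theorem:complement} cannot be lowered for $p=3,5,7$:

\begin{example}
Let $\Gamma\subseteq\SL_2(\CC)$ be the quaternion, binary octahedral, or binary icosahedral group, and let $G$ be generated by $\Gamma$ and the scalars of order $11$.
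The primes $3$, $5$, and $7$, respectively, do not divide $|G|$, and so are admissible.
The group $G$ acts freely away from the origin, so the degree zero elements of $\omega_{S^G}^{(-N)}$ correspond to the $\Gamma$-invariants of degree $2N$.
The least degree of a nonconstant $\Gamma$-invariant is $4$, $8$, and $12$, respectively.
Hence the least $N$ for which $S^G$ has an $N$-complement is $2$, $4$, and $6$, which is $p-1$ in each case.
\end{example}

\end{document}
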